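\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\Vwall}{V_{\operatorname{wall}}}

\begin{document}

\title{Universality of the discrete boundary layer of repelling particles at a barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the positions of the individual particles in a one-dimensional system of $n$ repelling particles which is pressed against a barrier. First, we classify the equilibria of infinitely many particles on the half-line. If the repulsive force is convex or short-ranged, then there is exactly one equilibrium for each value of the force on the barrier, and no condition at infinity is needed. Second, for convex forces which decrease at least like a power, this equilibrium gives the position of each of the first $o(n)$ particles of the finite system up to a vanishing relative error. The estimate holds in all scaling regimes at once. The leading particles of a dense pile-up follow a universal pattern which depends only on the singularity of the potential. For a logarithmic singularity, such as that of dislocation walls, the pattern consists of the squared zeros of the Bessel function $J_1$. We also obtain the endpoint asymptotics of the minimal Riesz energy points on an interval for every exponent larger than $-1$.
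\end{abstract}

\noindent keywords: boundary layers; dislocation pile-ups; Liouville theorem; Riesz energy.

\noindent \textbf{MSC}: 74G10, 74G30, 82C22, 31C20.

\section{Introduction}

The continuum limit of a particle system tells us how many particles lie in a macroscopic region, but not where any one of them is. Near an obstacle this distinction matters, because the force on the obstacle is carried mostly by the first few particles. Finer information has been sought through convergence rates (see, e.g., \cite{KvM21}) and through boundary layers, either as continuum profiles \cite{GvMPS16,vM21} or as infinite discrete configurations \cite{HCO10,HHvM18,JKST21}. The rigorous results on boundary layers rest on expansions of the energy, and each of them is tied to one scaling regime. In this paper we work with the force balance instead, and obtain a single description of the particle positions which is valid in all regimes.

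\paragraph{The gap in \cite{vM21}}
Van Meurs \cite{vM21} considers particles $0 = x_0 < x_1 < \dots < x_n$ with energy
\begin{equation}\label{En}
 E_n(\bx) = \frac1{n^2} \sum_{0 \le j<k \le n} \gamma_n V\big(\gamma_n (x_k - x_j)\big) + \frac1n \sum_{i=0}^n U(x_i).
\end{equation}
Here $V$ is a convex, non-increasing potential on $(0,\infty)$, $U$ is a confining potential, and $1/\gamma_n$ is the range of the interaction. The model case is the pile-up of dislocation walls at a lock, for which
\[
 U(x) = x, \qquad V(r) = \Vwall(r) = r \coth r - \log (2 \sinh r).
\]
For integrable $V$ with $\int_\R V(|r|)\,dr = 1$ and for $1 \ll \gamma_n \ll n$, the minimizers are distributed in the bulk according to the density $\rho_* = [C_U - U]^+$, where $C_U$ is such that $\rho_*$ has unit mass \cite{GPPS13}. In a layer of width $1/\gamma_n$ at the barrier they deviate from $\rho_*$. Garroni, van Meurs, Peletier and Scardia \cite{GvMPS16} identified a continuum profile for this layer. It is proved in \cite{vM21} that the minimizers converge vaguely to this profile if $V(r) \le C r^{-a}$ near $0$ and $\gamma_n \ll n^{(1-a)/(2-a)}$, or if the singularity is logarithmic and $\gamma_n \ll \sqrt{n/\log n}$.

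Apart from the restriction on $\gamma_n$, this result is a statement about densities. The layer contains about $n/\gamma_n$ particles, and vague convergence does not locate any of them. It does not even give the order of magnitude of $x_1$. The arrangement of the dislocations at the lock, which is the question that motivates \cite{GvMPS16}, thus remained open.

\paragraph{Earlier results on individual particles}
For $V = -\log r$ and $U(x) = x$, Eshelby, Frank and Nabarro \cite{EFN51} found that the particles are the zeros of a Laguerre polynomial, so that the leading ones are given by zeros of a Bessel function. Their method goes back to Stieltjes (see \cite[\S 6.7]{Sze75}) and is specific to the logarithm. Other settings have been studied by formal matched asymptotics \cite{VCOA07,HCO10,Hal11}. These lead to the infinite system
\begin{equation}\label{BL}
 \sum_{j=0}^{i-1} f(y_i - y_j) = \sum_{k=i+1}^\infty f(y_k - y_i) \quad \text{for all } i \ge 1,
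 \qquad 0 = y_0 < y_1 < y_2 < \dots,
\end{equation}
where $f = -V'$ is the repulsive force.

The closest rigorous result is due to Hall, Hudson and van Meurs \cite{HHvM18}. They consider $n+1$ particles on $[0,n]$ without external force, and potentials with $V''(r) \le C r^{-a-2}$ for large $r$. For $a > \frac32$ they prove that \eqref{BL} has a unique solution with $(y_i - y_{i-1} - 1)_i \in \ell^2$, and that it describes the boundary layer. They explain why this framework breaks down for $1 < a \le \frac32$, and they leave open both this range and the case of an applied stress. Related variational results for Lennard-Jones chains are in \cite{JKST21}. The analogue of \eqref{BL} on the whole line, where one expects only equispaced solutions, is studied in \cite{GK17}, and has recently been settled for $f(r) = r^{-2}$ in \cite{Fer26}. On the half-line the solutions are not explicit, and their gaps may be unbounded.

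\paragraph{Main results}
We call a solution $\by$ of \eqref{BL} a \emph{pile-up}. Its \emph{pressure} is the force on the barrier,
\[
 P = \sum_{k \ge 1} f(y_k).
\]
By the equation for $i=1$ we have $P \le 2 f(y_1) < \infty$. The assumptions below are stated in Section \ref{s:UV}. In short, Assumption \ref{a:f} asks that $f$ decreases strictly from $\infty$ to $0$ and is either convex or short-ranged. Assumption \ref{a:kappa} asks that $f$ is convex and that $r^\kappa f(r)$ is non-increasing for some $\kappa>0$. Both hold for dislocation walls and for the Riesz forces $f(r) = r^{-1-a}$ with $a > -1$.

\begin{thm}[Classification]\label{t:class}
Let $f$ satisfy Assumption \ref{a:f}. For each $P > 0$ there is exactly one pile-up $\by(P)$ with pressure $P$. For each $i \ge 1$, the map $P \mapsto y_i(P)$ is a continuous and strictly decreasing bijection of $(0,\infty)$.
\end{thm}

For the Riesz force $r^{-1-a}$ we write $\xi^a := \by(1)$. Uniqueness gives $\by(P) = P^{-1/(1+a)} \xi^a$. We will see that
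\begin{equation}\label{Bessel}
 \xi_i^0 = j_{1,i}^2/8,
\end{equation}
where $j_{1,i}$ is the $i$-th positive zero of $J_1$.

The second theorem states that a system which is nearly in equilibrium close to the barrier is close to $\by(P)$, whatever its remaining particles do. For a sequence $0 = x_0 < x_1 < \dots$ we denote by
\begin{equation}\label{g}
 g_i(\bx) := \sum_{j<i} f(x_i - x_j) - \sum_{k>i} f(x_k - x_i), \qquad i \ge 1,
\end{equation}
the load towards the barrier which is needed to hold particle $i$ in place.

\begin{thm}[Stability]\label{t:stab}
Let $f$ satisfy Assumption \ref{a:kappa}. Let $\bx$ be a finite configuration with at least $N+1$ particles, where $N \ge 1$, and set
\[
 P := \sum_{k \ge 1} f(x_k), \qquad \delta := \frac1P \sum_{j=1}^{N-1} |g_j(\bx)|.
\]
Then, with constants $C, c > 0$ which depend only on $\kappa$,
\[
 \min \Big\{ 1, \Big| \frac{x_i}{y_i(P)} - 1 \Big| \Big\}
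 \le C \Big( \delta^{1/3} + e^{-c \sqrt{\log (N/i)}} \Big)
 \qquad \text{for all } 1 \le i \le N.
\]
\end{thm}

We apply these theorems to critical points $\bx^n$ of $E_n$. It turns out that $n$, $\gamma_n$ and $U$ affect the boundary layer only through the number
\begin{equation}\label{Pn}
 P_n := \frac{n^2}{\gamma_n^2} \tau_n, \qquad \text{where} \quad \tau_n := \frac1n \sum_{i=1}^n U'(x_i^n).
\end{equation}
Assumption \ref{a:U} asks that the average load $\tau_n$ is comparable to the largest one. For $U(x) = x$ it always holds, and $\tau_n = 1$. It also holds in the setting of \cite{vM21} for all $1 \ll \gamma_n \ll n$ if $\rho_*(0) > 0$, and then $\tau_n \to \rho_*(0)^2/2$ (Lemma \ref{l:tau}).

\begin{thm}[Boundary layer of $E_n$]\label{t:En}
Let $V \in C^1(0,\infty)$ be convex and non-increasing, let $U \in C^1([0,\infty))$, and let $\gamma_n > 0$ be arbitrary. Let $\bx^n$ be critical points of $E_n$ which satisfy Assumption \ref{a:U} with constant $K$.
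\begin{enumerate}[label=(\roman*)]
\item If $f$ satisfies Assumption \ref{a:kappa}, then, with $C,c>0$ depending only on $\kappa$ and $K$,
\[
 \min \Big\{ 1, \Big| \frac{\gamma_n x_i^n}{y_i(P_n)} - 1 \Big| \Big\} \le C e^{-c \sqrt{\log (n/i)}}
 \qquad \text{for all } 1 \le i \le n.
\]
\item If $f$ satisfies Assumption \ref{a:f} and $P_n \to P \in (0,\infty)$, then $\gamma_n x_i^n \to y_i(P)$ for each $i$.
\item If $P_n \to \infty$ and $r^{1+a} f(r) \to b \in (0,\infty)$ as $r \to 0$ for some $a > -1$, then
\[
 (P_n/b)^{1/(1+a)} \, \gamma_n x_i^n \to \xi_i^a \qquad \text{for each } i.
\]
The same holds if $P_n \to 0$ and $r^{1+a} f(r) \to b$ as $r \to \infty$.
\end{enumerate}
\end{thm}

For instance, for dislocation walls with $U(x) = x$, part (i) locates all particles with $i = o(n)$ for every choice of $\gamma_n$. By part (iii),
\[
 x_i^n = (1+o(1)) \, \frac{j_{1,i}^2}{8} \, \frac{\gamma_n}{n^2} \qquad \text{for fixed $i$, whenever } \gamma_n \ll n.
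\]
More generally, in the setting of Lemma \ref{l:tau}, any force with $f(r) \sim b/r$ at $0$ gives
\[
 x_i^n = (1+o(1)) \, \frac{b \, j_{1,i}^2}{4 \rho_*(0)^2} \, \frac{\gamma_n}{n^2}.
\]
Hence the law of Eshelby, Frank and Nabarro is universal.

Our last result concerns particles between two barriers.

\begin{cor}\label{c:int}
Let $0 = x_0^n < \dots < x_n^n = L$ minimize $\sum_{j<k} V(x_k - x_j)$ on $[0,L]$.
\begin{enumerate}[label=(\roman*)]
\item Let $f(r) = r^{-1-a}$ with $a>-1$, let $L = 1$, and set $P_n := \sum_{j<k} (x_k^n - x_j^n)^{-a}$. Then
\[
 x_i^n = (1 + o(1)) \, \xi_i^a \, P_n^{-1/(1+a)} \qquad \text{uniformly for } 1 \le i \le o(n).
\]
Moreover, $x_1^n$ is the smallest distance between two of the points.
\item Let $f$ satisfy Assumption \ref{a:f} with alternative \ref{a:f:short}, and let $L = n$. Then \eqref{BL} has exactly one solution $\by$ with $y_i - y_{i-1} \to 1$, and $x_i^n \to y_i$ for each $i$.
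\end{enumerate}
\end{cor}

In (i), $P_n$ is the Riesz energy of the configuration. It is asymptotic to a known constant times $n^2$, $n^2 \log n$ or $n^{1+a}$ if $|a|<1$, $a=1$ or $a>1$, respectively \cite{BHS19,MMRS04}. Thus (i) gives the exact asymptotics of the separation distance; compare the bounds away from the boundary in \cite{HRSV}. Part (ii) establishes the boundary layer of \cite{HHvM18} for all $a > 1$.

The proofs compare two configurations through the differences of their pair forces. These differences form a flow which runs from large to small displacements and is almost divergence free. We show that almost none of this flow crosses a given level of the displacement. The key step is to find, on every scale, an index $i$ at which the part of the flow that passes $i$ on one side of the level is dominated by the part that crosses the level. This step uses only the convexity of $f$, which is why the range of the interaction plays no role.

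Several tools are borrowed. Testing with level sets is the truncation method for elliptic equations with $L^1$ data \cite{BG89}. The index $i$ is chosen by a discrete version of the rising sun lemma of F.~Riesz, and the iteration is Widman's hole-filling \cite{Wid71}. Our bound on the gaps adapts the two-point method of Ishii and Lions \cite{IL90} and the extremal gap argument of Georgakopoulos and Kolountzakis \cite{GK17}.

\paragraph{Discussion}
The family $\by(P)$ connects the boundary layers found earlier. For fixed $P$ it is the discrete layer of \cite{HHvM18}, and as $P \to \infty$ it yields the continuum profile of \cite{GvMPS16}. To see the latter, let $V$ satisfy both Assumption \ref{a:kappa} and the hypotheses of \cite{vM21}, and take $U(x) = x$ and $\gamma_n = \log n$. By \cite[Thm.\ 1.1]{vM21}, the measures $\frac{\gamma_n}n \sum_i \delta_{\gamma_n x_i^n}$ converge vaguely to that profile. This involves only $o(n)$ particles. Hence, by Theorem \ref{t:En}(i), the measures $P^{-1/2} \sum_i \delta_{y_i(P)}$ have the same limit along $P = P_n$. Since $P_{n+1}/P_n \to 1$ and $\by(P)$ is monotone in $P$, they have this limit as $P \to \infty$. A second use of Theorem \ref{t:En}(i) carries the profile over to all $1 \ll \gamma_n \ll n$.

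Some questions remain. We do not expand the energy, and we say nothing about the free end of the pile-up. The rate in Theorem \ref{t:stab} is probably not optimal. Finally, the uniform estimates concern positions; for single gaps we obtain asymptotics only at fixed $i$.

\paragraph{Organization of the paper}
Section \ref{s:not} collects the notation and Section \ref{s:UV} the assumptions. In Section \ref{s:stress} we express the force balance in terms of a stress. Section \ref{s:pre} contains the four lemmas on which the results rest. In Section \ref{s:pf} we prove the theorems and the corollary.

\section{Notation}\label{s:not}

\begin{center}
\begin{tabular}{lll}
$f$ & repulsive force, $f = -V'$ & As.\ \ref{a:f}, \ref{a:kappa} \\
$g_i$ & load on particle $i$ & \eqref{g} \\
$\sigma_i$ & stress between particles $i-1$ and $i$ & \eqref{sigma} \\
$\by(P)$, $\xi^a$ & pile-up with pressure $P$; Riesz pile-up with $P=1$ & Thm.\ \ref{t:class} \\
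$P_n$, $\tau_n$ & pressure and average load for $E_n$ & \eqref{Pn} \\
$\omega_{jk}$ & difference of two pair forces & \eqref{omega} \\
$Q_t(i)$ & flow across the level $t$ among the first $i$ particles & \eqref{Q} \\
$s^+$, $s^-$ & positive and negative part of $s$
\end{tabular}
\end{center}

Particle indices are non-negative integers, and intervals of indices are written as $[j,k)$, $(j,k]$ and so on. Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $\kappa$ and may change from line to line.

\section{The potentials $U$ and $V$}\label{s:UV}

We state the assumptions on $V$ in terms of $f = -V'$.

\begin{ass}\label{a:f}
$f$ is a continuous, strictly decreasing bijection of $(0,\infty)$, and at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item\label{a:f:cv} $f$ is convex;
\item\label{a:f:short} $\int_1^\infty r f(r) \, dr < \infty$.
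\end{enumerate}
\end{ass}

\begin{ass}\label{a:kappa}
$f : (0,\infty) \to (0,\infty)$ is convex, and $r \mapsto r^\kappa f(r)$ is non-increasing for some $\kappa > 0$.
\end{ass}

Alternative \ref{a:f:short} means that $V$, normalized by $V(\infty) = 0$, is integrable at infinity. It covers all potentials in \cite{HHvM18} and all strictly convex potentials in \cite{vM21}. Assumption \ref{a:kappa} implies Assumption \ref{a:f} with alternative \ref{a:f:cv}. Unlike the hypotheses of \cite{vM21}, it requires $V'$ to be concave. On the other hand, it requires no integrability at $0$ or at $\infty$, and no condition on the Fourier transform.

The Riesz forces satisfy Assumption \ref{a:kappa} with $\kappa = 1+a$. For $\Vwall$ we have $f(r) = r/\sinh^2 r$. Then $r f(r)$ is decreasing, and
\[
 f''(r) = \frac{4 \cosh r \, (r \cosh r - \sinh r) + 2r}{\sinh^4 r} > 0,
\]
so that Assumption \ref{a:kappa} holds with $\kappa = 1$.

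Under Assumption \ref{a:kappa} we have, with $c_\kappa := 1 - 2^{-\kappa}$,
\begin{equation}\label{ell}
 |f(r) - f(r')| \ge c_\kappa f(r) \min \Big\{ 1, \frac{|r-r'|}r \Big\} \qquad \text{for all } r,r' > 0.
\end{equation}
Indeed, if $r' = (1+s) r$ with $s>0$, then the left-hand side is at least $f(r) (1 - (1+s)^{-\kappa})$, and the last factor is concave and increasing in $s$. If $r' = (1-s) r$, then it is at least $f(r) ((1-s)^{-\kappa} - 1) \ge \kappa s f(r)$, and $\kappa \ge c_\kappa$.

The potential $U$ enters through the following condition on the critical points.

\begin{ass}\label{a:U}
There is a $K \ge 1$ such that $\tau_n > 0$ and $\max_{1 \le i \le n} |U'(x_i^n)| \le K \tau_n$ for all $n$ under consideration.
\end{ass}

This holds for any $V$ and $\gamma_n$ if $U'$ lies between two positive constants. For non-monotone $U$ we have the following.

\begin{lem}\label{l:tau}
Let $U$ and $V$ satisfy the assumptions of \cite[\S 3]{vM21}. In particular, $U \in C^1([0,\infty))$, $U(x) \to \infty$ as $x \to \infty$, $V \ge 0$ and $\int_\R V(|r|) \, dr = 1$. Let $1 \ll \gamma_n \ll n$ and $\rho_*(0) > 0$. Then minimizers $\bx^n$ of $E_n$ satisfy Assumption \ref{a:U} for large $n$, and $\tau_n \to \rho_*(0)^2/2$.
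\end{lem}

\begin{proof}
Moving a particle $x_i^n$, $i \ge 1$, to a point $z \in (0,1)$ and relabelling does not lower the energy. Averaging over $z$ gives $U(x_i^n) \le \max_{[0,1]} U + 1$. Hence all particles lie in a compact set which is independent of $n$, and $U'(x_i^n)$ is bounded.

By \cite[Thm.\ 7]{GPPS13}, in the form recalled in \cite[\S 1]{vM21}, $E_n$ $\Gamma$-converges with respect to narrow convergence of the empirical measures to $\frac12 \int \rho^2 + \int U \rho$. The unique minimizer of this functional among probability measures is $\rho_*$. Thus $\frac1n \sum_i \delta_{x_i^n}$ converges narrowly to $\rho_*$, and
\[
 \tau_n \to \int_0^\infty U' \, [C_U - U]^+ = - \int_0^\infty \rho_*' \rho_* = \frac{\rho_*(0)^2}2. \qedhere
\]
\end{proof}

\section{Expression of the force balance in terms of the stress}\label{s:stress}

In this section $f$ is any non-negative, non-increasing function on $(0,\infty)$. A \emph{configuration} is a finite or infinite sequence $0 = x_0 < x_1 < \dots$ for which the \emph{stresses}
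\begin{equation}\label{sigma}
 \sigma_i = \sigma_i(\bx) := \sum_{j < i \le k} f(x_k - x_j), \qquad i \ge 1,
\end{equation}
are finite. If the sequence ends at $x_n$, we put $x_k = \infty$ for $k>n$ and $f(\infty) = 0$, so that $\sigma_{n+1} = 0$. Comparing \eqref{g} and \eqref{sigma}, we find
\[
 \sigma_1 = \sum_{k \ge 1} f(x_k), \qquad g_i = \sigma_i - \sigma_{i+1}.
\]
Thus a pile-up with pressure $P$ is the same as an infinite configuration with $\sigma_i = P$ for all $i$. Likewise, $\bx^n$ is a critical point of $E_n$ if and only if $g_i(\gamma_n \bx^n) = n \gamma_n^{-2} U'(x_i^n)$ for $1 \le i \le n$. Summing over $i$ and using Assumption \ref{a:U}, we obtain
\begin{equation}\label{En:stress}
 \sigma_1(\gamma_n \bx^n) = P_n, \qquad |g_i(\gamma_n \bx^n)| \le K P_n/n.
\end{equation}

We record four elementary facts. First, since $\sum_{k \ge i'} f(x_k - x_j)$ is non-decreasing in $j \in [0,i')$, we have the tail estimate
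\begin{equation}\label{tail}
 \sum_{j<i} \sum_{k \ge i'} f(x_k - x_j) \le \frac i{i'} \, \sigma_{i'} \qquad \text{for } i \le i'.
\end{equation}
Second, taking $i' = 2i$ gives
\begin{equation}\label{gaps}
 f(x_i - x_{i-1}) \le \sigma_i \le i^2 f(x_i - x_{i-1}) + \tfrac12 \sigma_{2i}.
\end{equation}
Third, writing $x_k - x_j$ as a sum of gaps gives
\begin{equation}\label{virial}
 \sum_{j<k \le m} (x_k - x_j) f(x_k - x_j) \le \sum_{i=1}^m \sigma_i \, (x_i - x_{i-1}),
\end{equation}
with equality if $x_m$ is the last particle. Fourth, if $1 \le j < k$ and $g_j = g_k = 0$, then the identity $g_j - g_k = 0$ reads
\begin{multline}\label{two}
 \sum_{l<j} \big[ f(x_j - x_l) - f(x_k - x_l) \big] + \sum_{l>k} \big[ f(x_l - x_k) - f(x_l - x_j) \big] \\
 = \sum_{d=1}^{k-j} \big[ f(x_{j+d} - x_j) + f(x_k - x_{k-d}) \big].
\end{multline}

\section{Preliminary estimates}\label{s:pre}

\subsection{Compactness}

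\begin{lem}\label{l:cpt}
Let $f$ satisfy Assumption \ref{a:f}, and let $f_n$ be non-negative, non-increasing functions which converge pointwise to $f$. Let $\bx^n$ be configurations whose stresses with respect to $f_n$ satisfy $\sigma_i(\bx^n) \to P > 0$ for each $i$. Then every subsequence of $(\bx^n)$ has a further subsequence which converges componentwise to a pile-up for $f$ with pressure $P$.
\end{lem}

\begin{proof}
By \eqref{gaps}, all limit points of $x_i^n - x_{i-1}^n$ lie between $f^{-1}(P)$ and $f^{-1}(P/(2i^2))$. A diagonal argument gives a subsequence which converges to a strictly increasing sequence $\by$. Since the $f_n$ are monotone and $f$ is continuous, $f_n \to f$ locally uniformly. Passing to the limit in \eqref{tail} gives
\[
 0 \le P - \sum_{j<i \le k < i'} f(y_k - y_j) \le \frac i{i'} P.
\]
Letting $i' \to \infty$ shows that $\sigma_i(\by) = P$.
\end{proof}

\subsection{Comparison of two configurations}\label{s:comp}

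Let $f$ satisfy Assumption \ref{a:f}. Let $\bz$ and $\bz'$ be configurations with at least $N+1$ particles, at least one of which is infinite. For $j < N$ and $k > j$ we set
\begin{equation}\label{omega}
 v := \bz' - \bz, \qquad \omega_{jk} := f(z_k - z_j) - f(z_k' - z_j').
\end{equation}
Here $v_k = \pm\infty$ is possible for $k>N$. Since $f$ is strictly decreasing, $\omega_{jk}$ has the same sign as $v_k - v_j$. We further set
\[
 \beta := \big( \sigma_1(\bz) - \sigma_1(\bz') \big)^+ + \sum_{j=1}^{N-1} |g_j(\bz) - g_j(\bz')|,
 \qquad \Sigma := \max_{1 \le i \le N} \big( \sigma_i(\bz) + \sigma_i(\bz') \big).
\]

Fix a level $t \ge 0$, and let
\[
 A := \{ k : v_k > t \}, \qquad B := \{ k : v_k \le t \}, \qquad A_i := A \cap [0,i), \qquad B_i := B \cap [0,i).
\]
Note that $0 \in B$. We call a pair of indices \emph{mixed} if one of them lies in $A$ and the other in $B$. For $1 \le i \le N$ we define
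\begin{equation}\label{Q}
 Q(i) = Q_t(i) := \sum_{\substack{j<k<i \\ \text{mixed}}} |\omega_{jk}|,
\end{equation}
which is non-decreasing in $i$.

For each $j < N$ we have
\[
 \sum_{k>j} \omega_{jk} - \sum_{l<j} \omega_{lj} =
 \begin{cases} \sigma_1(\bz) - \sigma_1(\bz') & \text{if } j=0, \\ g_j(\bz') - g_j(\bz) & \text{if } j \ge 1. \end{cases}
\]
We sum this identity over $j \in A_i$. The pairs inside $A_i$ cancel, each mixed pair in $[0,i)$ contributes $-|\omega|$, and the right-hand side is at least $-\beta$ because $0 \notin A$. If we sum over $j \in B_i$ instead, each mixed pair in $[0,i)$ contributes $+|\omega|$, and the right-hand side is at most $\beta$. Hence
\begin{align}
 Q(i) &\le \beta + \sum_{j \in A_i} \sum_{k \ge i} \omega_{jk}^+, \label{QA} \\
 Q(i) &\le \beta + \sum_{j \in B_i} \sum_{k \ge i} \omega_{jk}^-. \label{QB}
\end{align}
In particular,
\begin{equation}\label{Q0}
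 Q(i) \le \beta + \Sigma \qquad \text{for all } i \le N.
\end{equation}
The next lemma is the main estimate of the paper. It shows that the term $\Sigma$ can be removed almost entirely when $i \ll N$.

\begin{lem}\label{l:flow}
Let $f$ be convex. For all $t \ge 0$ and all integers $m \ge 1$, $p \ge 0$ with $2^{p^2} m \le N$,
\[
 Q_t(m) \le \beta + 9 \, (2/3)^p \, \Sigma.
\]
\end{lem}

\begin{proof}
\emph{Step 1: a three-point inequality.} Let $j<l<k$ with $l<N$. We claim that
\begin{equation}\label{three}
 |\omega_{jk}| \le |\omega_{lk}| \qquad \text{if } v_l \le v_j < v_k \text{ or } v_l \ge v_j > v_k.
\end{equation}
Since $f$ is convex and decreasing, $f(r) - f(r+h)$ is non-increasing in $r > 0$ and non-decreasing in $h \in [0,\infty]$. In the first case,
\[
 \omega_{jk} = f(z_k - z_j) - f(z_k - z_j + v_k - v_j)
 \le f(z_k - z_l) - f(z_k - z_l + v_k - v_l) = \omega_{lk}.
\]
The second case follows by exchanging $\bz$ and $\bz'$.

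\emph{Step 2: choice of an index.} Let $4m \le N$. We claim that there is an $i \in [m,4m]$ such that
\begin{equation}\label{good}
 Q(i) \le \beta + 2 X(i), \qquad \text{where} \quad X(i) := \sum_{\substack{j<i \le k \\ \text{mixed}}} |\omega_{jk}|.
\end{equation}
Set $W_i := 2|B_i| - |A_i|$ and $W_i' := 2|A_i| - |B_i|$. Since $W_{4m} + W_{4m}' = 4m$, one of these two numbers is at least $2m$.

Suppose that $W_{4m} \ge 2m$. Since $W_j \le 2m$ for $j \le m$, the maximum of $W$ over $[0,4m]$ is attained at some $i \in [m,4m]$. Then
\[
 2 \, |B \cap [j,i)| \ge |A \cap [j,i)| \qquad \text{for all } j < i.
\]
To the $d$-th largest element $j$ of $A_i$ we assign the $\lceil d/2 \rceil$-th largest element $l(j)$ of $B_i$. By the last inequality, $l(j)$ exists and $j < l(j) < i$. Each element of $B_i$ is assigned at most twice. Now let $j \in A_i$ and $k \ge i$ be such that $\omega_{jk} > 0$. Then $v_{l(j)} \le t < v_j < v_k$. Hence the pair $(l(j),k)$ is mixed, and $\omega_{jk} \le |\omega_{l(j)k}|$ by \eqref{three}. Inserting this in \eqref{QA} gives \eqref{good}.

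If $W_{4m}' \ge 2m$, the same construction assigns to each $j \in B_i$ an $l(j) \in A_i$ with $l(j) > j$, using each element of $A_i$ at most twice. If $k \ge i$ and $\omega_{jk} < 0$, then $v_{l(j)} > t \ge v_j > v_k$. We conclude by \eqref{three} and \eqref{QB}.

\emph{Step 3: iteration.} Let $M \ge 4$ be an integer with $Mm \le N$, and let $i$ be as in Step 2. The pairs in $X(i)$ with $k < Mm$ are counted in $Q(Mm)$ but not in $Q(i)$. The other pairs are controlled by \eqref{tail}. Thus
\[
 X(i) \le Q(Mm) - Q(i) + \frac4M \Sigma.
\]
Together with \eqref{good} this gives
\[
 Q(m) \le Q(i) \le \frac13 \Big( \beta + \frac8M \Sigma \Big) + \frac23 \, Q(Mm).
\]
If $M^p m \le N$, we apply this inequality $p$ times and then use \eqref{Q0}. The result is
\[
 Q(m) \le \beta + \frac8M \Sigma + (2/3)^p \, \Sigma.
\]
For $p \ge 2$ the lemma follows by taking $M = 2^p$. For $p \le 1$ it follows from \eqref{Q0}.
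\end{proof}

\subsection{A priori bounds on pile-ups}

\begin{lem}\label{l:reg}
Let $f$ satisfy Assumption \ref{a:kappa}. Every pile-up $\by$ satisfies
\[
 y_{2m} \le C y_m \qquad \text{and} \qquad y_{m+1} - y_m \le C \, \frac{y_m}m \qquad \text{for all } m \ge 1.
\]
\end{lem}

\begin{proof}
\emph{Step 1: the first bound.} Let $P$ be the pressure, let $p := \lceil m/2 \rceil$, and set
\[
 \Pi_q(\lambda) := \sum_{d=1}^q d f(d \lambda).
\]
Grouping the terms in blocks of eight gives $\Pi_{8p} \le 64 \, \Pi_p$. Moreover, $\Pi_p(\Lambda \lambda) \le \Lambda^{-\kappa} \Pi_p(\lambda)$ for $\Lambda \ge 1$.

A pair $(j,j+d)$ in $[0,m]$ appears in $d$ of the stresses $\sigma_1, \dots, \sigma_m$. For $d \le p$ there are at least $m/2$ such pairs, and their lengths $y_{j+d} - y_j$ add up to at most $d y_m$. By Jensen's inequality,
\begin{equation}\label{Pi:low}
 mP \ge \sum_{d=1}^p d \sum_{j=0}^{m-d} f(y_{j+d} - y_j) \ge \frac m2 \, \Pi_p \Big( \frac{2y_m}m \Big).
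\end{equation}

Next let $\mu := y_{2m}/(8m)$. We claim that there is an $i \in [1,2m]$ such that
\[
 y_k - y_j \ge (k-j) \mu \qquad \text{for all } j < i \le k \le 4m.
\]
Otherwise, $[1,2m]$ is covered by index intervals $(j,k] \subset (0,4m]$ with $y_k - y_j < (k-j)\mu$. In a minimal subcover no index lies in three of the intervals. Summing over this subcover gives $y_{2m} < 8m\mu$, which is a contradiction. For this $i$, \eqref{tail} gives $P = \sigma_i \le \Pi_{4m}(\mu) + P/2$. Since $4m \le 8p$, we get $P \le 128 \, \Pi_p(\mu)$.

Write $\mu = \Lambda \cdot 2y_m/m$, that is, $\Lambda = y_{2m}/(16 y_m)$. If $\Lambda \ge 1$, then the last bound and \eqref{Pi:low} give $P \le 256 \, \Lambda^{-\kappa} P$. Hence $\Lambda \le C$.

\emph{Step 2: the second bound.} Let $0 < \lambda < y_{m+1} - y_m$, and set $L := y_{2m}$ and $p := \lceil L/\lambda \rceil \le 2L/\lambda$. We show that
\begin{equation}\label{mp}
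 m \le (4 + 1/c_\kappa) \, p.
\end{equation}
This gives $\lambda \le C y_{2m}/m$, which by Step 1 completes the proof. We may assume that $m \ge 4p$.

Set $w_l := y_l - \lambda l$. Let $k_0$ be a maximizer of $w$ on $[m,2m]$, let $j$ be a minimizer of $w$ on $[0,k_0]$, and let $k$ be a maximizer of $w$ on $[j,k_0]$. Then $w_j \le w_m < w_{m+1} \le w_{k_0} \le w_k$. Hence $j<k$, and
\begin{equation}\label{contact}
 w_j = \min_{[0,k]} w, \qquad w_k = \max_{[j,2m]} w.
\end{equation}
Since $0 \le y_l \le L \le \lambda p$ on $[0,2m]$, the inequalities $w_j \le w_m$, $w_m < w_{k_0}$ and $w_j < w_k$ give, respectively,
\[
 j \ge m-p, \qquad k \le k_0 \le m+p, \qquad q := k-j \le p.
\]
By \eqref{contact} we have
\begin{align*}
 y_{j+d} - y_j, \ \ y_k - y_{k-d} &\ge \lambda d && \text{for } 1 \le d \le q, \\
 y_j - y_{j-d}, \ \ y_{k+d} - y_k &\le \lambda \min\{d,p\} && \text{for } 1 \le d \le m-p.
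\end{align*}

We insert these bounds in \eqref{two}. All terms on its left-hand side are non-negative, and $y_k - y_j \ge \lambda q$. Since $D(r) := f(r) - f(r + \lambda q)$ is non-increasing, we obtain
\[
 \sum_{d=1}^{p} D(\lambda d) + (m-2p) D(\lambda p) \le \sum_{d=1}^q f(\lambda d).
\]
The first sum telescopes:
\[
 \sum_{d=1}^{p} D(\lambda d) = \sum_{d=1}^q f(\lambda d) - \sum_{d=p+1}^{p+q} f(\lambda d) \ge \sum_{d=1}^q f(\lambda d) - q f(\lambda p).
\]
Hence $(m-2p) D(\lambda p) \le q f(\lambda p)$. On the other hand, $D(\lambda p) \ge c_\kappa f(\lambda p) \, q/p$ by \eqref{ell}. This proves \eqref{mp}.
\end{proof}

\subsection{A lower bound on the flow}

The last lemma shows that the displacement of a single particle forces a large flow across some level.

\begin{lem}\label{l:coer}
Let $f$ satisfy Assumption \ref{a:kappa}, let $\by$ be a pile-up with pressure $P$, and let $\bx$ be a configuration with at least $2i+1$ particles, where $i \ge 1$. Suppose that $|x_i - y_i| \ge \e y_i$ for some $\e \in (0,1]$. Let $(\bz,\bz')$ be $(\by,\bx)$ or $(\bx,\by)$, chosen such that $v_i > 0$. Then
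\[
 \sup_{t > 0} Q_t(2i) \ge c \, \e^3 P.
\]
\end{lem}

\begin{proof}
\emph{Step 1: a block of displaced particles.} By Lemma \ref{l:reg} there is a $C_1 \ge 1$ such that $y_{2i} \le C_1 y_i$ and $y_{k+1} - y_k \le C_1 y_i/i$ for $i/2 \le k \le 2i$. Set
\[
 h := \frac{\e y_i}2, \qquad q := \Big\lceil \frac{\e i}{2C_1} \Big\rceil, \qquad
 S := \begin{cases} [i,i+q) & \text{if } x_i > y_i, \\ (i-q,i] & \text{if } x_i < y_i. \end{cases}
\]
Then $q-1 < i/2$, and $|y_k - y_i| \le h$ for $k \in S$. Since $\bx$ is increasing, it follows in both cases that $v_k \ge v_i - h \ge h$ for $k \in S$. With $m := \min S$ we have $q \le m \le i$, so that $S$ consists of the first $q$ indices in $[m,2m)$.

\emph{Step 2: the force between the level sets.} Write $r_{jk} := y_k - y_j$, and let $0<t<h$. Then $S \subset A$ and $0 \in B$. We sum the net forces $\sum_{k>j} f(r_{jk}) - \sum_{l<j} f(r_{lj})$ over $j \in B_m$. They equal $P$ for $j=0$ and vanish otherwise, and the pairs inside $B_m$ cancel. Thus
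\[
 P \le \sum_{\substack{j<k<m \\ \text{mixed}}} f(r_{jk}) + \sum_{j \in B_m} \sum_{k \ge m} f(r_{jk}).
\]
In the last sum, the terms with $k \ge 2m$ contribute at most $P/2$ by \eqref{tail}. Since $f$ is decreasing, the terms with $k \in [m,2m)$ contribute at most $m/q$ times as much as those with $k \in S$. The latter belong to mixed pairs. Therefore
\begin{equation}\label{cut}
 \sum_{\substack{j<k<2i \\ \text{mixed}}} f(r_{jk}) \ge \frac q{2m} P \ge \frac{\e}{4C_1} P.
\end{equation}

\emph{Step 3: integration over the levels.} In this step all sums run over $j<k<2i$. Let $s_{jk}$ be the measure of the set of $t \in (0,h)$ for which $(j,k)$ is mixed. Then $s_{jk} \le |v_k - v_j|$. By \eqref{cut} and \eqref{virial},
\[
 \sum f(r_{jk}) \, s_{jk} \ge \frac{\e^2}{8 C_1} P y_i, \qquad \sum f(r_{jk}) \, r_{jk} \le P y_{2i} \le C_1 P y_i.
\]
For $\theta \in (0,1]$, $s \ge 0$ and $r > 0$ we have $s \min\{1,s/r\} \ge \theta s - \theta^2 r$, as is seen by distinguishing whether $s \ge \theta r$. Using \eqref{ell}, we obtain
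\[
 \int_0^h Q_t(2i) \, dt = \sum |\omega_{jk}| \, s_{jk}
 \ge c_\kappa \sum f(r_{jk}) \big( \theta s_{jk} - \theta^2 r_{jk} \big)
 \ge c_\kappa P y_i \Big( \frac{\theta \e^2}{8C_1} - C_1 \theta^2 \Big).
\]
For $\theta = \e^2/(16 C_1^2)$ the right-hand side is at least $c \, \e^4 P y_i$. Dividing by $h$ proves the lemma.
\end{proof}

\section{Proofs of the main results}\label{s:pf}

\subsection{Proof of Theorem \ref{t:class}}\label{s:pf:class}

\emph{Existence.} Let $V$ be a primitive of $-f$, extended to $r=0$ by its limit. As a function of the gaps $x_i - x_{i-1} \ge 0$, the expression
\begin{equation}\label{H}
 \sum_{0 \le j<k \le n} V(x_k - x_j) + P x_n
\end{equation}
is convex and lower semicontinuous. It is coercive because $V(r)/r \to 0$ as $r \to \infty$. Hence it has a minimizer, and all gaps of this minimizer are positive because $f(0+) = \infty$. Differentiating with respect to the $i$-th gap gives $\sigma_i = P$ for $1 \le i \le n$. Lemma \ref{l:cpt} now yields a pile-up with pressure $P$.

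\emph{Comparison.} Let $\bz$ and $\bz'$ be pile-ups with pressures $P \le P'$. We show that $\bz' \le \bz$, which implies uniqueness. We use Section \ref{s:comp} with $t=0$ and arbitrary $N$, so that $\beta = 0$ and $\Sigma = P+P'$. Suppose that $A \ne \emptyset$. Since $0 \in B$, we then have $Q_0 := Q(i_0) > 0$ for some $i_0$.

If $f$ is convex, this contradicts Lemma \ref{l:flow} as $p \to \infty$.

Now assume alternative \ref{a:f:short}. By \eqref{gaps}, all gaps of $\bz$ and $\bz'$ are at least $\ell_0 := f^{-1}(P')$. Choose an integer $R \ge 1$ with
\[
 \sum_{d>R} d f(d \ell_0) \le \tfrac12 \min\{Q_0,P\}.
\]
This sum bounds the contribution of the pairs with $k-j > R$ to each stress. At most $R^2$ other pairs contribute to a given stress. Hence all gaps are at most $\ell_1 := f^{-1}(P/(2R^2))$.

Let $i \ge i_0$. By \eqref{QA} there are $j \in A_i$ and $k \ge i$ with $k-j \le R$ and $\omega_{jk} \ge Q_0/(2R^2)$. Since $f$ is uniformly continuous on $[\ell_0,\infty)$, it follows that $v_k > v_k - v_j \ge \eta$ for some $\eta>0$ independent of $i$. By \eqref{QB} there is an $l \in B \cap [i-R,i)$. The pair $(l,k)$ is mixed, and
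\[
 \omega_{lk} \ge \min_{\ell_0 \le r \le 2R\ell_1} \big( f(r) - f(r+\eta) \big) > 0.
\]
As $i \to \infty$ we obtain infinitely many distinct pairs of this kind, which contradicts \eqref{Q0}.

\emph{Dependence on $P$.} Continuity follows from Lemma \ref{l:cpt} and uniqueness. By \eqref{gaps}, $y_i(P)$ tends to $\infty$ as $P \to 0$ and to $0$ as $P \to \infty$. Finally, let $P<P'$ and suppose that $y_i(P') = y_i(P)$ for some $i \ge 1$. Since $\by(P') \le \by(P)$, passing from $P$ to $P'$ does not increase any term on the left of the $i$-th equation in \eqref{BL}, and does not decrease any term on the right. Thus all terms are unchanged and $\by(P') = \by(P)$, which is impossible. \qed

\medskip
\emph{Proof of \eqref{Bessel}.} Let $\zeta_0 := 0$ and $\zeta_k := j_{1,k}^2/8$. The entire function
\[
 \varphi(s) := \frac{J_1(\sqrt{8s})}{\sqrt{2s}} = \sum_{k \ge 0} \frac{(-2s)^k}{k!\,(k+1)!} = \prod_{k \ge 1} \Big( 1 - \frac s{\zeta_k} \Big)
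\]
satisfies $s \varphi'' + 2\varphi' + 2\varphi = 0$. Evaluating this at $\zeta_i$, $i \ge 1$, gives
\[
 \sum_{k \ge 1, \, k \ne i} \frac1{\zeta_i - \zeta_k} = \frac{\varphi''(\zeta_i)}{2 \varphi'(\zeta_i)} = - \frac1{\zeta_i},
\]
which is \eqref{BL} for $f(r) = 1/r$. The pressure is $\sum_{k \ge 1} 1/\zeta_k = -\varphi'(0) = 1$. By uniqueness, $\zeta = \xi^0$. \qed

\subsection{Proof of Theorem \ref{t:stab}}

Let $\e := \min\{1, |x_i/y_i(P) - 1|\}$. By enlarging $C$ we may assume that $\e>0$, $\delta \le 1$ and $2i \le N$. Order the pair $\bx$, $\by(P)$ as in Lemma \ref{l:coer}. Both configurations have $\sigma_1 = P$, so that $\beta = \delta P$ and $\Sigma \le 3P$. We combine Lemma \ref{l:coer} with Lemma \ref{l:flow} for $m = 2i$ and $p = \big\lfloor \sqrt{\log_2 (N/(2i))} \big\rfloor$. This gives
\[
 c \, \e^3 P \le \sup_{t>0} Q_t(2i) \le \delta P + 27 \, (2/3)^p P.
\]
The theorem follows by taking cube roots. \qed

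\subsection{Proof of Theorem \ref{t:En}}

For (i) we apply Theorem \ref{t:stab} to $\gamma_n \bx^n$ with $N = \lceil \sqrt{in} \rceil \in [i,n]$. By \eqref{En:stress} we have $P = P_n$ and $\delta \le K \sqrt{i/n}$. Moreover, $\log(N/i) \ge \frac12 \log(n/i)$. Since $(i/n)^{1/6} \le C e^{-c\sqrt{\log(n/i)}}$, the estimate follows.

For (ii) and (iii), note from \eqref{En:stress} that $\sigma_i(\gamma_n \bx^n)/P_n \to 1$ for each $i$. Thus (ii) follows from Lemma \ref{l:cpt} and Theorem \ref{t:class}. For (iii) we set
\[
 \lambda_n := (b/P_n)^{1/(1+a)}, \qquad f_n(r) := f(\lambda_n r)/P_n.
\]
In both cases of (iii), $f_n(r) \to r^{-1-a}$ for all $r>0$. The stresses of $\gamma_n \bx^n/\lambda_n$ with respect to $f_n$ tend to $1$. By Lemma \ref{l:cpt} and Theorem \ref{t:class}, $\gamma_n x_i^n/\lambda_n \to \xi_i^a$. \qed

\subsection{Proof of Corollary \ref{c:int}}

The energy is strictly convex, so the minimizer is unique, and hence symmetric about $L/2$. Since $g_i = 0$ for $1 \le i < n$, the stresses $\sigma_1, \dots, \sigma_n$ have a common value.

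(i) By \eqref{virial} this common value is $P_n$. The asymptotics of $x_i^n$ follow from Theorem \ref{t:stab} with $N=n$ and $\delta = 0$.

For the last statement we use the argument of \cite[Thm.\ 1]{GK17}. Suppose that $\ell = x_{j+1} - x_j$ is a smallest gap, with $1 \le j \le n-2$. Then $x_{j+1} - x_l \le x_j - x_{l-1}$ for $1 \le l < j$. Hence the first sum in \eqref{two}, with $k=j+1$, is at most $f(x_j - x_{j-1}) - f(x_{j+1}) < f(\ell)$. Likewise, the second sum is less than $f(\ell)$. The right-hand side equals $2f(\ell)$, which is a contradiction. By symmetry, the smallest gap is $x_1^n$.

(ii) Let $\Pi(\ell) := \sum_{d \ge 1} d f(d\ell)$, which is finite, continuous and strictly decreasing. We first show that the gaps of $\by(P)$ converge to the solution $\ell$ of $\Pi(\ell) = P$. We saw in Section \ref{s:pf:class} that they lie in an interval $[\ell_0,\ell_1]$ with $\ell_0>0$. Let $\ell$ be their limit superior or their limit inferior, attained along indices $i_n \to \infty$. Along a subsequence, $(y_{i_n+k} - y_{i_n})_k$ converges to a bi-infinite sequence which has a largest or smallest gap $\ell$. By dominated convergence, all stresses of this sequence equal $P$, so that it is in equilibrium. By \cite[Thm.\ 1]{GK17}, a bi-infinite equilibrium of a strictly decreasing force which has a largest or a smallest gap is equispaced. Hence $\Pi(\ell) = P$ in both cases, and the gaps converge. By Theorem \ref{t:class}, $\by(\Pi(1))$ is therefore the only pile-up whose gaps tend to $1$.

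By Lemma \ref{l:cpt} it remains to show that the common stress $P_n$ of $\bx^n$ tends to $\Pi(1)$. Normalize $V(\infty) = 0$, and let $n e_n(\ell)$ be the minimal energy of $n+1$ particles on $[0,n\ell]$. Testing with equispaced points and applying Jensen's inequality as in \eqref{Pi:low}, we find
\[
 \sum_{d=1}^n \frac{n+1-d}n \, V \Big( \frac{d n \ell}{n+1-d} \Big) \le e_n(\ell) \le e(\ell) := \sum_{d \ge 1} V(d\ell).
\]
Hence $e_n \to e$ pointwise. The configuration $\bx^n$ is a critical point, and thus a minimizer, of the convex function \eqref{H} with $P = P_n$. This gives $e_n(\ell) - e_n(1) \ge -P_n (\ell - 1)$ for all $\ell>0$. Letting $n \to \infty$ and then $\ell \to 1$ from either side shows that $P_n \to -e'(1) = \Pi(1)$. \qed

\end{document}
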